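\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\gcap}{\overset{\mathfrak{g}}{\cap}}
\newcommand{\pw}{\mathsf{pw}}

\title{Tight bounds for coloring graphs of bounded chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{chordality} of a graph is the least number of chordal graphs of which it is the intersection. Chaniotis, Miraftab and Spirkl proved that if two chordal graphs have representation trees of path-width at most $k_1$ and $k_2$, and their intersection has clique number $\omega$, then this intersection is $\mathcal{O}(k_1k_2\,\omega\log\omega)$-colorable. We replace the product $k_1k_2$ by the sum $k_1+k_2$, and we give a matching construction: the largest possible chromatic number is $\Theta((k_1+k_2)\rho(\omega))$, where $\rho$ is the optimal $\chi$-bounding function for axis-parallel rectangles.

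We also prove that the largest chromatic number of an $n$-vertex graph of chordality at most two and clique number at most $\omega$, where $2\le\omega\le n$, is $\Theta(\omega\log(4n/\omega))$. For triangle-free graphs this is $\Theta(\log n)$, whereas Burling graphs give $\Omega(\log\log n)$. For triangle-free graphs of chordality at most $d$, the answer is $(\log n)^{d-1-o(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple, $\log$ is the logarithm to base two, and $[k]:=\{1,\dots,k\}$. We write $\chi(G)$, $\omega(G)$, $\alpha(G)$ and $\pw(G)$ for the chromatic number, the clique number, the maximum size of a stable set, and the path-width of a graph $G$. A graph is \emph{chordal} if all its induced cycles are triangles. The \emph{chordality} of $G$ \cite{MS} is the least $d$ for which $G=G_1\cap\dots\cap G_d$ with each $G_i$ a chordal graph on $V(G)$. Requiring the $G_i$ to be interval graphs defines the \emph{boxicity} of $G$. We write $\mathcal{C}\gcap\mathcal{I}$ for the class of intersections of a chordal graph with an interval graph.

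Subtrees are nonempty, and we identify them with their vertex sets. A \emph{model} of $G$ on trees $(T_1,\dots,T_d)$ assigns to every $v\in V(G)$ and $i\in[d]$ a subtree $X_i(v)$ of $T_i$, so that distinct vertices $u,v$ are adjacent exactly when $X_i(u)\cap X_i(v)\neq\emptyset$ for all $i$. By the subtree characterization of chordal graphs \cite{Bun,Gav,Wal}, such a model is the same thing as an expression $G=G_1\cap\dots\cap G_d$ in which $G_i$ is a chordal graph with representation tree $T_i$.

Let $\rho(\omega)$ be the largest chromatic number of a graph of boxicity at most two (that is, an intersection graph of axis-parallel rectangles) with clique number at most $\omega$. Clearly $\rho(\omega)\ge\omega$. For $\omega\geq2$, Asplund and Gr\"unbaum \cite{AG} showed that $\rho(\omega)\le4\omega(\omega-1)$, and Chalermsook and Walczak \cite{CW} showed that $\rho(\omega)=\mathcal{O}(\omega\log\omega)$. Whether $\rho$ is linear is a well-known open problem.

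Gy\'arf\'as \cite[Problem 5.7]{Gy} asked whether $\chi$ remains bounded by a function of $\omega$ for graphs of chordality two, or at least in $\mathcal{C}\gcap\mathcal{I}$. The question reappeared in \cite{DJMNW} in the language of orthogonal tree-decompositions. Felsner, Joret, Micek, Trotter and Wiechert \cite{FJMTW} gave a negative answer using the graphs of Burling \cite{Bur}. Chaniotis, Miraftab and Spirkl then showed that restricting the trees restores $\chi$-boundedness. Let $F(k_1,k_2,\omega)$ be the largest chromatic number of a graph with clique number at most $\omega$ that has a model on trees $(T_1,T_2)$ with $\pw(T_i)\le k_i$.

\begin{theorem}[{Chaniotis, Miraftab and Spirkl \cite[Theorem 1.3]{CMS}}]\label{thm:old}
For all integers $k_1,k_2\ge1$ and $\omega\ge2$, we have $F(k_1,k_2,\omega)=\mathcal{O}(k_1k_2\,\omega\log\omega)$.
\end{theorem}

Their proof gives the bound $(k_1+1)(k_2+1)\rho(\omega)$, and we know of no later improvement. Our main result, proved in Section~\ref{sec:pw}, determines $F$ in terms of $\rho$ up to an absolute constant factor.

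\begin{theorem}\label{thm:main}
For all integers $k_1,k_2\ge1$ and $\omega\ge2$, we have
\[
\tfrac1{256}(k_1+k_2)\,\rho(\omega)\;\le\;F(k_1,k_2,\omega)\;\le\;4(k_1+k_2)\,\rho(\omega).
\]
In particular, $F(k_1,k_2,\omega)=\mathcal{O}((k_1+k_2)\,\omega\log\omega)$.
\end{theorem}

We do not remove the factor $\log\omega$. By Theorem~\ref{thm:main}, improving this factor for any values of $k_1$ and $k_2$ is equivalent to improving it for rectangles.

The second coloring result of \cite{CMS} concerns models on $(T_1,T_2)$ in which $T_1$ has radius at most $k$. Their argument shows that $(k+1)\omega$ colors suffice.\footnote{The first arXiv version of \cite{CMS}, whose numbering we use, states the bound as $k\omega$. However, distances from the root take $k+1$ values, and the five-cycle shows that $k\omega$ is too small when $k=1$.} In Section~\ref{sec:size} we show that this bound, and its direct extension to more trees, is within a factor of two of the truth for even $\omega$.

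\begin{theorem}\label{thm:radius}
Let $d,\omega\ge2$ and $k_1,\dots,k_{d-1}\ge1$ be integers, and let $K:=\prod_{i<d}(k_i+1)$. Consider the graphs with clique number at most $\omega$ that have a model on trees $(T_1,\dots,T_d)$, where $T_i$ has radius at most $k_i$ for $i<d$. Their largest chromatic number is at least $\lfloor\omega/2\rfloor K$ and at most $\omega K$.
\end{theorem}

Without restrictions on the trees, one can ask how badly $\chi$-boundedness fails. Let $\chi_d(n,\omega)$ be the largest chromatic number of a graph with at most $n$ vertices, chordality at most $d$, and clique number at most $\omega$. The construction of \cite{FJMTW} gives $\chi_2(n,2)=\Omega(\log\log n)$, which is the best bound for chordality two that we know of. Since chordality is at most boxicity, results on boxes give bounds for $d\geq 3$. Tomon \cite{T26} recently found triangle-free intersection graphs of $n$ boxes with chromatic number $\Omega(\log n/\log\log n)$ in $\mathbb{R}^3$, and $(\log n)^{h-o(1)}$ in $\mathbb{R}^{6h-3}$. Earlier \cite{T22}, he obtained $\Omega(\omega(\log n/\log\log n)^{d-2})$ in $\mathbb{R}^d$ when $\log n/\log\log n\ll\omega\le n^{1-\varepsilon}$. In Section~\ref{sec:size} we find the order of magnitude of $\chi_2$, and the exponent of the logarithm for every $d$.

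\begin{theorem}\label{thm:size}
Let $2\le\omega\le n$ be integers and let $L:=\log(4n/\omega)$. Then the following hold:
\begin{enumerate}
\item $\frac1{42}\,\omega L\le\chi_2(n,\omega)\le\omega L$, and the lower bound is witnessed by a graph in $\mathcal{C}\gcap\mathcal{I}$.
\item For every $d\ge3$ there is $c_d>0$, depending only on $d$, such that
\[
c_d\,\omega\,(L/\log L)^{d-1}\le\chi_d(n,\omega)\le\omega L^{d-1}.
\]
\end{enumerate}
\end{theorem}

The upper bounds in Theorems~\ref{thm:radius} and~\ref{thm:size} are routine; the lower bounds are our contribution. For $d\ge3$ we leave open whether the factor $(\log L)^{d-1}$ is needed.

We will repeatedly use the following fact. In a rooted tree, the \emph{top} of a subtree is its vertex nearest to the root, and we regard each vertex as a descendant of itself.
\begin{quote}
$(*)$ Two subtrees meet if and only if the top of one of them lies in the other. This top is then a descendant of the other top.
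\end{quote}
Indeed, both tops lie on the path from a common vertex to the root.

\section{Two representation trees of bounded path-width}\label{sec:pw}

In this section we prove Theorem~\ref{thm:main}. It rests on three statements, in each of which $k,k_1,k_2\ge1$ and $\omega\ge2$ are integers.

\begin{proposition}\label{prop:upper}
$F(k_1,k_2,\omega)\le(2k_1+2k_2-1)(\rho(\omega)+\omega)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
$F(k,1,\omega)\ge k\,\rho(\omega-1)$.
\end{proposition}

\begin{proposition}\label{prop:rho}
$\rho(\omega)\le128\,\rho(\omega-1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:upper}--\ref{prop:rho}]
The upper bound follows from Proposition~\ref{prop:upper}, as $\omega\le\rho(\omega)$. The function $F$ is symmetric and non-decreasing in $k_1$ and $k_2$. Hence $F(k_1,k_2,\omega)\ge\max\{k_1,k_2\}\rho(\omega-1)\ge(k_1+k_2)\rho(\omega)/256$.
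\end{proof}

\subsection{Layerings of trees}

An \emph{$s$-layering} of a rooted tree is a partition of its vertex set into paths directed away from the root, called \emph{strands}, together with a \emph{level} in $[s]$ for each strand. We require that if the top of a strand $S$ has its parent in a strand $S'$, then $S'$ has smaller level than $S$. The next lemma is a rooted form of the decomposition into paths used in \cite{CMS}. It is essentially known (see \cite{Bie}), and we include a proof for completeness.

\begin{lemma}\label{lem:layer}
Let $T$ be a tree and let $s,k\ge1$.
\begin{enumerate}
\item If $T$ has an $s$-layering, then $\pw(T)\le s$.
\item If $\pw(T)\le k$, then $T$ has a $2k$-layering for some choice of root.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
(1) If $s=1$, then $T$ is a path. Otherwise, let $p_1\dots p_m$ be the strand containing the root. Each component left by deleting it has an $(s-1)$-layering, and so, by induction, a path-decomposition of width at most $s-1$. For $i=1,\dots,m$ in turn, list the decompositions of the components attached to $p_i$, with $p_i$ added to every bag, followed by the bag $\{p_i,p_{i+1}\}$ (or $\{p_m\}$ if $i=m$). This path-decomposition has width at most $s$.

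(2) We first show, by induction on $k\ge0$, that there is a $(2k+1)$-layering for every choice of root $r$. For $k=0$ the tree has one vertex. For $k\ge1$, take a path-decomposition of width at most $k$ with nonempty bags, and a path $Q$ from a vertex in the first bag to a vertex in the last. Then $Q$ meets every bag, so $\pw(T-Q)\le k-1$. Let the path from $r$ to one end of $Q$ be a strand of level~$1$, and let the rest of $Q$, if any, be a strand of level~$2$. Each remaining component, rooted at its top, has a $(2k-1)$-layering, and we increase its levels by two. Finally, if we choose $r$ to be an end of $Q$, then the second strand is absent, and it suffices to increase the levels by one.
\end{proof}

\subsection{The upper bound}

The proof of Theorem~\ref{thm:old} spends one palette on each pair of levels. The new observation is that all pairs of levels with the same difference can share a palette.

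\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $G$ have clique number at most $\omega$ and a model on $(T_1,T_2)$ with $\pw(T_i)\le k_i$. Fix a $2k_i$-layering of $T_i$. For $v\in V(G)$, let $S_i(v)$ be the strand containing the top of $X_i(v)$, and let $\lambda_i(v)$ be its level.

\begin{claim}\label{cl:levels}
Suppose that $X_i(u)$ meets $X_i(v)$. If $\lambda_i(u)=\lambda_i(v)$, then $S_i(u)=S_i(v)$, and the two subtrees have a common vertex on this strand. If $\lambda_i(u)<\lambda_i(v)$, then $X_i(u)$ contains the top of $S_i(v)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:levels}]
Along a path directed away from the root, the level increases whenever the strand changes. So the first statement follows from $(*)$. In the second case, $(*)$ shows that $X_i(u)$ contains the path from its own top down to the top of $X_i(v)$. This path starts outside $S_i(v)$ and ends in it, so it passes through the top of $S_i(v)$.
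\end{proof}

For strands $S_1$ of $T_1$ and $S_2$ of $T_2$, the \emph{block} of $(S_1,S_2)$ is the set of vertices $v$ with $S_1(v)=S_1$ and $S_2(v)=S_2$. By Claim~\ref{cl:levels}, the subpaths $X_i(v)\cap S_i$ form a model of the subgraph induced by this block on the paths $(S_1,S_2)$. Hence every block is $\rho(\omega)$-colorable.

The difference $\lambda_1(v)-\lambda_2(v)$ takes at most $2k_1+2k_2-1$ values. It therefore suffices to color, with $\rho(\omega)+\omega$ colors, the set of vertices for which it has a given value. This set is a union of blocks, which we color one at a time in non-decreasing order of $\lambda_1$.

Suppose that the block of $(S_1,S_2)$ is next, and let $u$ be an already colored vertex with a neighbor $v$ in it. If $\lambda_1(u)=\lambda_1(v)$, then also $\lambda_2(u)=\lambda_2(v)$, and Claim~\ref{cl:levels} puts $u$ in the block of $v$, a contradiction. Thus $\lambda_i(u)<\lambda_i(v)$ for both $i$, and so $X_i(u)$ contains the top of $S_i$ for both $i$. It follows that the colored vertices with a neighbor anywhere in the block form a clique. They use at most $\omega$ colors, and we color the block with $\rho(\omega)$ of the others.
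\end{proof}

\subsection{The lower bound}

Our construction uses stable sets that are forced to carry many colors, as Burling's does \cite{Bur,FJMTW}. The tree branches over the possible colorings, as in the on-line approach of Krawczyk and Walczak \cite{KW}.

Put $q:=\rho(\omega-1)$. In this subsection a model consists of subtrees $X(v)$ of a tree $T$ and closed real intervals $Y(v)$. Finitely many intervals can be viewed as subpaths of the path formed by their endpoints, so this is a model on a tree and a path. A \emph{packet at $t\in V(T)$} is a nonempty set of vertices whose subtrees contain $t$ and whose intervals are pairwise disjoint. Its \emph{span} is the smallest interval containing all these intervals.

\begin{lemma}\label{lem:base}
For every $m\ge1$ there is a graph $H$ with $\omega(H)\le\omega-1$, and a model of $H$ in which $T$ is a path, with the following property. For every proper coloring of $H$ there are $m$ packets at a common vertex of $T$, with pairwise disjoint spans, each of which receives $q$ colors.
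\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Take a family $\mathcal{R}$ of rectangles with nonempty interiors, clique number at most $\omega-1$, and chromatic number $q$. Take $mq$ pairwise disjoint horizontal strips, numbered upwards, and put a scaled copy of $\mathcal{R}$ in the first. Suppose that strip $i<mq$ has been filled. For each rectangle $R$ in it, choose an interval $W_R$ of positive length inside the horizontal projection of $R$, so that these intervals are pairwise disjoint. In strip $i+1$, put a scaled copy $\mathcal{R}_R$ of $\mathcal{R}$ whose horizontal projection lies in $W_R$. Let $H$ be the intersection graph of all the rectangles, and let $T$ be the path formed by the endpoints of their horizontal projections. Different copies are disjoint, so $\omega(H)\le\omega-1$.

Given a proper coloring, choose $R_1$ in the first copy and then $R_{i+1}\in\mathcal{R}_{R_i}$ for each $i<mq$. Split these choices into $m$ consecutive groups of $q$. Every copy receives at least $q$ colors, so we can make the colors within each group distinct. The horizontal projections of the chosen rectangles are nested, and the rectangles lie in different strips. Hence the groups are the required packets.
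\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $N:=kq$. We prove the following for all $j,m\ge1$, by induction on $j$.
\begin{quote}
There is a graph $G$ with $\omega(G)\le\omega$, and a model of $G$ in which $T$ has a $j$-layering, such that for every proper coloring of $G$ with colors from $[N]$ there are $m$ packets at a common vertex of $T$, with pairwise disjoint spans, each of which receives at least $jq$ colors.
\end{quote}
For $j=k$ this gives $\chi(G)\ge kq$, while $\pw(T)\le k$ by Lemma~\ref{lem:layer}. So the statement implies the proposition. The case $j=1$ is Lemma~\ref{lem:base}.

To pass from $j$ to $j+1$, fix $m$, and let $H$ be given by Lemma~\ref{lem:base}, with path $P$. We may assume that the intervals of $H$ have their endpoints in $[b]$ for some integer $b$. Let $G$ and $T$ satisfy the statement for $j$, with $2b\cdot2^N$ in place of $m$.

For every $t\in V(T)$ and every sequence $A_1,\dots,A_{2b}$ of packets at $t$ whose spans are pairwise disjoint and in increasing order, do the following.
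\begin{itemize}
\item Add a new copy $P'$ of $P$ as a strand of level $j+1$, with one end adjacent to $t$.
\item Add $V(P')$ to $X(u)$ for every $u\in A_1\cup\dots\cup A_{2b}$.
\item Add a new copy of $H$, with its subpaths in $P'$. A vertex with interval $[c,c']$ in $H$ receives the smallest interval containing the spans of $A_{2c}$ and $A_{2c'}$.
\end{itemize}
Let $G'$ be the graph defined by the resulting model. Two old subtrees that meet in $P'$ already met in $t$, so $G$ is an induced subgraph of $G'$. Each new copy of $H$ is induced as well. Its neighbors outside the copy lie in the stable set $A_1\cup\dots\cup A_{2b}$. Hence $\omega(G')\le\omega$.

Consider a proper coloring of $G'$ with colors from $[N]$. By the induction hypothesis and the pigeonhole principle, there is a sequence $A_1,\dots,A_{2b}$ as above in which every packet receives the same set $C$ of colors, where $|C|\ge jq$. Each vertex of the corresponding copy of $H$ is adjacent to all of some $A_{2c}$, so this copy uses no color of $C$. Lemma~\ref{lem:base} gives $m$ packets in the copy, at a common vertex of $P'$, each with $q$ colors. Let $[c_i,c_i']$, for $i\in[m]$, be their pairwise disjoint spans in the original model of $H$.

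Adding $A_{2c_i-1}$ to the $i$-th packet gives a packet at the same vertex with at least $(j+1)q$ colors. Its span runs from $A_{2c_i-1}$ to $A_{2c_i'}$, so the $m$ new spans are pairwise disjoint.
\end{proof}

\subsection{Lowering the clique number of rectangles by one}

The proof below is a one-round version of the argument of Chalermsook and Walczak \cite{CW}, which builds on that of Kierstead and Trotter \cite{KT}. The ideas in it are theirs; we give the details because we need this particular inequality.

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
If $\omega\le4$, then $\rho(\omega)\le4\omega(\omega-1)\le16\rho(\omega-1)$. So let $\omega\ge5$ and $a:=\lfloor(\omega-1)/4\rfloor$. Then $4a\le\omega-1\le7a$.

Take a family of rectangles $R=I(R)\times J(R)$ with clique number at most $\omega$. After enlarging them slightly, we may assume that no two of their sides are collinear. Let $\mathcal{V}(R)$ be the set of rectangles $R'\ne R$ with $J(R')\supseteq J(R)$. We say that $R'$ \emph{covers} $x$ if $x\in I(R')$.

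We assign classes to the rectangles in order of decreasing height. A point $x\in I(R)$ is \emph{$j$-rich for $R$} if, for each $i\in[j-1]$, at least $a$ members of $\mathcal{V}(R)$ of class $i$ cover $x$. The \emph{class} of $R$ is the largest $j\ge1$ for which $R$ has a $j$-rich point. The rectangles involved form a clique with $R$, so $(j-1)a\le\omega-1$, and there are at most eight classes. It suffices to color the set $\mathcal{S}$ of rectangles of one class $j$ with $16\rho(\omega-1)$ colors.

From now on, \emph{rich} means $j$-rich. The rich points of $R\in\mathcal{S}$ form a nonempty compact set, with minimum $w^-(R)$ and maximum $w^+(R)$, say. For $R\in\mathcal{S}$ we have:
\begin{enumerate}
\item[(i)] Each rich point of $R$ is covered by at most $a-1$ members of $\mathcal{S}\cap\mathcal{V}(R)$.
\item[(ii)] If $R'\in\mathcal{S}\cap\mathcal{V}(R)$ and $I(R')\subseteq I(R)$, then each rich point of $R'$ is rich for $R$.
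\item[(iii)] Each $x\in[w^-(R),w^+(R)]$ is covered by at most $2a-2$ members of $\mathcal{S}\cap\mathcal{V}(R)$.
\end{enumerate}
Here (i) holds by the maximality of $j$, and (ii) holds because $\mathcal{V}(R')\subseteq\mathcal{V}(R)$. For (iii), let $x^-\le x\le x^+$ be the nearest rich points of $R$ on the two sides of $x$. By (ii), no member of $\mathcal{S}\cap\mathcal{V}(R)$ has its horizontal projection strictly between $x^-$ and $x^+$. So a member that covers $x$ covers $x^-$ or $x^+$, and (i) applies.

Call $R\in\mathcal{S}$ \emph{central} if it belongs to a clique in $\mathcal{S}$ in which at least $2a$ rectangles have a higher top side than $R$, and at least $2a$ have a lower bottom side. In that case, fix a point $p(R)$ common to the rectangles of such a clique. Every clique of size $4a+1$ in $\mathcal{S}$ has a central member. Hence the non-central rectangles have clique number at most $\omega-1$, and are $\rho(\omega-1)$-colorable.

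In each central rectangle $R$, mark seven points: its four corners, the point $p(R)$, and the two points of its top side with first coordinates $w^-(R)$ and $w^+(R)$.

\begin{claim}\label{cl:marks}
If two central rectangles intersect, then one contains a marked point of the other.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:marks}]
If neither contains a corner of the other, we can name them $R$ and $R'$ so that $I(R')\subseteq I(R)$ and $R'\in\mathcal{V}(R)$. Write $p(R')=(x,y)$. By (ii), $I(R')$ meets $[w^-(R),w^+(R)]$. So if $x$ lies outside this interval, then $R'$ covers $w^-(R)$ or $w^+(R)$, and we are done. Assume that $x$ lies in the interval. If $y$ is above $J(R)$, then the at least $2a$ rectangles in the clique chosen for $R'$ whose bottom sides are lower than that of $R'$ belong to $\mathcal{V}(R)$ and cover $x$. This contradicts (iii). Symmetrically, $y$ is not below $J(R)$. Thus $p(R')\in R$.
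\end{proof}

A marked point of a rectangle lies in at most $\omega-1$ other rectangles. By Claim~\ref{cl:marks}, every set of central rectangles therefore induces a graph of average degree at most $14(\omega-1)$. So the central rectangles can be colored with $14(\omega-1)+1\le15\rho(\omega-1)$ colors.
\end{proof}

\section{Bounds in terms of the radius and the number of vertices}\label{sec:size}

In this section we prove Theorems~\ref{thm:radius} and~\ref{thm:size}. All our lower bounds come from triangle-free graphs, through the following operation. The \emph{$r$-blow-up} of a triangle-free graph $G$ replaces each vertex by $r$ pairwise adjacent copies, all with the same subtrees. It has a model on the same trees as $G$, clique number at most $2r$, and chromatic number at least $r|V(G)|/\alpha(G)$. We always take $r:=\lfloor\omega/2\rfloor\ge\omega/3$.

\subsection{The upper bounds}

The first argument below is that of \cite{CMS}, and the second is a standard divide-and-conquer.

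\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:radius} and~\ref{thm:size}]
Let $G=G_1\cap\dots\cap G_d$ with each $G_i$ chordal and $\omega(G)\le\omega$. Call $Z\subseteq V(G)$ \emph{simple for $G_i$} if every component of $G_i[Z]$ is complete or has at most $\omega$ vertices. Suppose that $Z$ is simple for each of $G_1,\dots,G_{d-1}$. Then every component of $G[Z]$ has at most $\omega$ vertices or is an induced subgraph of $G_d$. Chordal graphs are perfect, so $\chi(G[Z])\le\omega$. Consequently, if for each $i<d$ we can partition $V(G)$ into $m_i$ sets that are simple for $G_i$, then $\chi(G)\le\omega\prod_{i<d}m_i$.

If $T_i$ has radius at most $k_i$, root it at a center, and partition the vertices $v$ by the depth of the top of $X_i(v)$. By $(*)$, two vertices in the same part are adjacent in $G_i$ exactly when their tops coincide. So we can take $m_i=k_i+1$.

Now suppose that $|V(G)|\le n$. Every chordal graph has a clique whose deletion leaves components with at most half of the vertices each \cite{GRE}. Delete such a clique from every component of $G_i$, and repeat this for $\lceil\log(n/\omega)\rceil$ rounds in all. The set deleted in each round is simple for $G_i$, and so is the set that remains. So we can take $m_i=\lceil\log(n/\omega)\rceil+1\le L$.
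\end{proof}

\subsection{The class \texorpdfstring{$\mathcal{C}\gcap\mathcal{I}$}{C and I}: triangle-free graphs with logarithmic chromatic number}

For $k\ge1$, let $\Gamma_k$ be the following graph on $[k]\times[3]^k$. Vertices with the same first coordinate are non-adjacent. For $s<t$, the vertices $(s,x)$ and $(t,y)$ are adjacent if and only if
\begin{equation}\label{eq:adj}
x_j=y_j\ \text{ for } j\le s \text{ and for } j\ge t,\qquad\text{and}\qquad x_j\ne y_j\ \text{ for } s<j<t.
\end{equation}
Tomon's box graphs \cite{T26} also have pairs of an index and a word as vertices, and they are triangle-free for a similar reason. The adjacency rule here is different, and it lets us keep the alphabet bounded.

\begin{proposition}\label{prop:gamma}
The graph $\Gamma_k$ is triangle-free, belongs to $\mathcal{C}\gcap\mathcal{I}$, and satisfies $\alpha(\Gamma_k)\le2\cdot3^k$.
\end{proposition}

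\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
If $(s,x)$, $(t,y)$, $(u,z)$ formed a triangle with $s<t<u$, then \eqref{eq:adj} would give both $x_t=y_t=z_t$ and $x_t\ne z_t$.

Next we describe a model. Let $T_1$ be the tree of words over $[3]$ of length at most $k$, in which the descendants of a word are its extensions. Let $X_1(s,x)$ consist of the words $z$ of length at least $s$ with $z_j=x_j$ for $j\le s$, and $z_j\ne x_j$ for $s<j<|z|$. This is a subtree with top $x_1\dots x_s$. Let $T_2$ be the path that lists $[3]^k$ in lexicographic order, reading words from right to left. Let $X_2(s,x)$ be the subpath formed by the words that end in $x_s\dots x_k$.

Let $s\le t$. By $(*)$, $X_1(s,x)$ meets $X_1(t,y)$ exactly when $x_j=y_j$ for $j\le s$ and $x_j\ne y_j$ for $s<j<t$. Also, $X_2(s,x)$ meets $X_2(t,y)$ exactly when $x_j=y_j$ for $j\ge t$. For $s<t$ these conditions together are \eqref{eq:adj}, and for $s=t$ they force $x=y$. Hence $\Gamma_k\in\mathcal{C}\gcap\mathcal{I}$.

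Finally, let $S$ be a stable set, and let $S_t:=\{y:(t,y)\in S\}$. For $t\in[k+1]$, let $U_t$ be the set of $y\in[3]^k$ for which \eqref{eq:adj} holds for some $(s,x)\in S$ with $s<t$. Then $U_1=\emptyset$. For $t\in[k]$, we have $S_t\cap U_t=\emptyset$, since $S$ is stable. Moreover, by \eqref{eq:adj}, the set $U_{t+1}$ contains $S_t$, as well as every word obtained from a word of $U_t$ by changing its $t$-th letter.

\begin{claim}\label{cl:growth}
For each $t\in[k]$, we have $|U_{t+1}|\ge|U_t|+|S_t|/2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:growth}]
Partition $[3]^k$ into triples of words that differ only in the $t$-th letter. Suppose that a triple has $u$ words in $U_t$, $u'$ words in $U_{t+1}$, and $\sigma$ words in $S_t$. Then $\sigma\le3-u$. If $u=0$, then $u'\ge\sigma$. If $u=1$, then $u'\ge2$ and $\sigma\le2$. If $u\ge2$, then $u'=3\ge u+\sigma$. In each case $u'\ge u+\sigma/2$, and we sum over the triples.
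\end{proof}

By Claim~\ref{cl:growth}, we have $|S|\le2|U_{k+1}|\le2\cdot3^k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size} (1)]
Let $k:=\lfloor\log_6(2n/\omega)\rfloor$. If $k=0$, then $L<4$, and the complete graph on $\omega$ vertices suffices. Otherwise $L\le1+(k+1)\log6\le7k$. The $r$-blow-up of $\Gamma_k$ has $rk3^k\le\omega6^k/2\le n$ vertices, and its chromatic number is at least $rk/2\ge\omega L/42$.
\end{proof}

\subsection{Graphs of chordality \texorpdfstring{$d$}{d}: pruning subtrees at random}

We begin with the statement from which the remaining lower bounds follow.

\begin{proposition}\label{prop:random}
Let $d\ge2$ and $k_1,\dots,k_{d-1}\ge1$ be integers, and put $K:=\prod_{i<d}(k_i+1)$ and $h:=\sum_{i<d}k_i$. For every integer $t\ge26dK^2$ there is a triangle-free graph $G$ with
\[
|V(G)|\le Kt^{5h}\qquad\text{and}\qquad\frac{|V(G)|}{\alpha(G)}\ge K\Bigl(1-\frac{13dK^2}{t}\Bigr),
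\]
which has a model on trees $(T_1,\dots,T_d)$ such that $T_i$ has radius at most $k_i$ for $i<d$.
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:radius} and~\ref{thm:size} (2) assuming Proposition~\ref{prop:random}]
For Theorem~\ref{thm:radius}, take $t$ so large that the $r$-blow-up of $G$ has chromatic number greater than $rK-1$.

For Theorem~\ref{thm:size} (2), take all $k_i$ equal to some $k\ge1$, and take $t=26dK^2$. The $r$-blow-up has chromatic number at least $\omega(k+1)^{d-1}/6$. It has at most $\frac{\omega}{2}2^{Ck\log(k+1)}$ vertices, where $C$ depends only on $d$. Choose $k=\lfloor cL/\log L\rfloor$, with $c>0$ so small in terms of $C$ that $Ck\log(k+1)\le L/2\le L-1$. The number of vertices is then at most $n$. If this choice gives $k=0$, then $L/\log L<1/c$, and the complete graph on $\omega$ vertices suffices.
\end{proof}

It remains to prove Proposition~\ref{prop:random}. We start from a family of $b$-adic boxes of equal volume, and split its intersection graph into complete bipartite graphs, as Tomon does in \cite{T22}. He then samples the boxes at random. We instead shrink the sides of each box to random subtrees, which destroys almost all triangles. We need the following form of Janson's inequality.

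\begin{theorem}[{Janson, see \cite[Theorem 2.14]{JLR}}]\label{thm:janson}
Consider finitely many independent coins, and a finite nonempty family $(C_e)$ of nonempty sets of coins. Let $E_e$ be the event that all coins in $C_e$ show heads. Put $\mu:=\sum_e\mathbb{P}(E_e)$ and $\Delta:=\sum\mathbb{P}(E_e\cap E_f)$, where the second sum is over ordered pairs $(e,f)$ with $C_e\cap C_f\ne\emptyset$, including those with $e=f$. If $\mu>0$, then the probability that no $E_e$ occurs is at most $\exp(-\mu^2/(2\Delta))$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Put $b:=t^5$ and $p:=t^{-2}$, so that $p^2b=t$ and $p^3b=1/t$. Put $k_d:=h$. For $i\in[d]$, let $T_i$ be the tree of words over $[b]$ of length at most $k_i$, rooted at the empty word.

A \emph{shape} is an integer vector $\ell=(\ell_1,\dots,\ell_d)$ with $0\le\ell_i\le k_i$ for all $i$ and $\sum_i\ell_i=h$. There are exactly $K$ shapes. Let $V$ be the set of tuples $v=(v_1,\dots,v_d)$ of words whose vector of lengths is a shape. Each shape has $b^h$ tuples.

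Every $v\in V$ tosses its own coin for each edge of each $T_i$. All coins are independent and show heads with probability $p$. Let $X_i(v)$ consist of the descendants of $v_i$ that are joined to $v_i$ by a path on which all coins of $v$ show heads. In particular, $v_i$ is the top of $X_i(v)$. Let $G_0$ be the graph on $V$ defined by this model.

Call $u,v\in V$ \emph{compatible} if, for each $i$, one of $u_i,v_i$ is a prefix of the other. By $(*)$, adjacent vertices are compatible, and hence have different shapes.

\begin{claim}\label{cl:triangles}
With probability at least $1/2$, the graph $G_0$ has at most $K^3b^h/(3t)$ triangles.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:triangles}]
Fix three distinct shapes, and let their coordinatewise maximum have sum $h+D$. Then $D\ge1$. A pairwise compatible triple with these shapes is determined by its longest word $z_i$ in each coordinate $i$, so there are $b^{h+D}$ such triples. By $(*)$, the triple is a triangle only if, for each $i$, all three of its subtrees of $T_i$ contain $z_i$. This has probability $p^{3D}$. So the expected number of triangles with these shapes is at most $b^h(p^3b)^D\le b^h/t$. There are at most $K^3/6$ triples of shapes, and Markov's inequality completes the proof.
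\end{proof}

Now fix distinct shapes $\ell,\ell'$, and let $D:=\sum_i\max\{\ell_i,\ell_i'\}-h\ge1$. Consider a tuple $z$ of words with $|z_i|=\min\{\ell_i,\ell_i'\}$ for all $i$; there are $b^{h-D}$ of these. The \emph{cell} of $z$ is the pair $(U,U')$, where $U$ and $U'$ are the sets of tuples of shapes $\ell$ and $\ell'$, respectively, that extend $z$ in every coordinate. We have $|U|=|U'|=b^D$, and the sets $U\times U'$ partition the compatible pairs with these shapes. Put $\delta:=24d/t$. A cell is \emph{bad} if there are $A\subseteq U$ and $A'\subseteq U'$, with no edge between them, such that $|A||A'|\ge\delta b^{2D}$.

\begin{claim}\label{cl:cells}
Each cell is bad with probability at most $e^{-b}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cells}]
By $(*)$, vertices $u\in U$ and $v\in U'$ are adjacent exactly when all coins in a set $C_{uv}$ show heads. This set consists of the $D$ coins of $u$ on the paths from $u_i$ down to $v_i$ (for $\ell_i<\ell_i'$), and the $D$ coins of $v$ on the paths from $v_i$ down to $u_i$ (for $\ell_i>\ell_i'$). Fix $A\subseteq U$ and $A'\subseteq U'$ with $|A||A'|\ge\delta b^{2D}$. We apply Theorem~\ref{thm:janson} to the sets $C_{uv}$ with $u\in A$ and $v\in A'$. Here $\mu=|A||A'|p^{2D}$.

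The sets $C_{uv}$ and $C_{u'v'}$ are disjoint unless $u=u'$ or $v=v'$. For $v,v'\in U'$, let $c_i$ be the number of letters by which the longest common prefix of $v_i$ and $v_i'$ is longer than $z_i$, and let $c:=\sum_ic_i$. If $v\ne v'$, then $C_{uv}$ and $C_{uv'}$ share exactly $c$ coins. If $v=v'$, they share $2D=2c$ coins. So the two sets are disjoint when $c=0$, and in every case the probability that both show only heads is at most $p^{4D-2c}$. Given $v$ and $c$, there are at most $d^c$ choices for $(c_1,\dots,c_d)$, and then at most $b^{D-c}$ choices for $v'$. The same estimates hold with $U$ and $U'$ exchanged. Since $p^2b=t\ge2d$, we obtain
\[
\Delta\le2|A||A'|\sum_{c\ge1}d^cb^{D-c}p^{4D-2c}\le\frac{4d}{t}\,|A||A'|\,b^Dp^{4D}.
\]
Therefore
\[
\frac{\mu^2}{2\Delta}\ge\frac{t|A||A'|}{8d\,b^D}\ge3b^D.
\]
There are at most $4^{b^D}$ pairs $(A,A')$, so the cell is bad with probability at most $(4e^{-3})^{b^D}\le e^{-b}$.
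\end{proof}

As $h\le K$ and $K^2\le t$, the total number of cells is at most $K^2b^h\le t^{6t}\le e^{6t^2}$. Since $b=t^5$, the probability that some cell is bad is less than $1/2$. We may thus fix an outcome with no bad cell in which the bound of Claim~\ref{cl:triangles} holds.

Let $S$ be a stable set of $G_0$. Choose leaves $x_i$ of $T_i$ independently and uniformly at random. For a shape $\ell$, let $x|\ell\in V$ be obtained by truncating each $x_i$ to length $\ell_i$, and let $B_\ell$ be the event that $x|\ell\in S$. Then $\sum_\ell\mathbb{P}(B_\ell)=|S|/b^h$. For $\ell\ne\ell'$, the pair $(x|\ell,x|\ell')$ is uniformly distributed over the compatible pairs with these shapes. No cell is bad, so $\mathbb{P}(B_\ell\cap B_{\ell'})\le\delta$. By the Bonferroni inequality,
\[
\frac{|S|}{b^h}\le\mathbb{P}\Bigl(\bigcup_\ell B_\ell\Bigr)+\binom K2\delta\le1+\frac{12dK^2}{t}.
\]
Finally, obtain $G$ from $G_0$ by deleting one vertex of every triangle. Then $G$ is triangle-free, it has at most $Kt^{5h}$ vertices, and
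\[
\frac{|V(G)|}{\alpha(G)}\ge K\,\frac{1-K^2/(3t)}{1+12dK^2/t}\ge K\Bigl(1-\frac{13dK^2}{t}\Bigr).\qedhere
\]
\end{proof}

\end{document}
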